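\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Holomorphic curves in cones]{Holomorphic curves in cones:\\ an elementary proof of the sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colding and Minicozzi showed that proper holomorphic curves in a cone about a
two-plane in $\C^2$ change behavior at the apertures $\tan(\theta/2)$ and
$\cot(\theta/2)$, where $\theta$ is the K\"ahler angle of the plane.  Narrow cones
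contain no curves, intermediate cones contain only algebraic ones, and wide cones
contain disks with arbitrarily fast area growth.

We give a short proof that uses only elementary function theory in one variable.
The disks come from a single function, obtained by pushing the pole of $1/\zeta$ out
along a spiral.  Their area grows quickly when the spiral approaches the unit circle
quickly.  The proof also bounds the area from below at every radius $R\ge1$ and, for
$0<\theta<\pi/2$, gives disks in the cone of aperture exactly $\cot(\theta/2)$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A minimal surface that stays near a plane has little room to accumulate area.
Colding and Minicozzi \cite{CM1} made this precise by showing that a proper minimal
submanifold of sublinear height has Euclidean volume growth.  In a cone the height
may grow linearly, and what happens then depends on the aperture.  For holomorphic
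curves in $\C^2$ they found the exact thresholds in \cite{CM2}.  Here we give an
elementary and self-contained proof of that theorem.

\subsection{Holomorphic thresholds}
Let $J$ be multiplication by $i$ on $\C^2=\R^4$, and let $\Pi$ be a real two-plane
with orthonormal basis $e_1,e_2$.  Its \emph{K\"ahler angle} $\theta\in[0,\pi/2]$ is
defined by $\cos\theta=|\langle Je_1,e_2\rangle|$.  Write $P$ and $P^\perp$ for
orthogonal projection to $\Pi$ and $\Pi^\perp$.  For $\varepsilon,K\in[0,\infty)$ put
\[
 S_{\varepsilon,K}(\Pi)=\{x:|P^\perp x|\le\varepsilon|Px|+K\},
 \qquad C_\varepsilon(\Pi)=S_{\varepsilon,0}(\Pi).
\]
A \emph{curve} will mean a proper holomorphic map $F:\Sigma\to\C^2$ from a connected
open Riemann surface, and $A_F(R)$ is the induced area of $\{|F|<R\}$.  The surface
$\Sigma$ is \emph{parabolic} if it has no nonconstant positive superharmonic
function.  The unit disk is $\D$, and $\cot 0=\infty$.

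\begin{theorem}[Holomorphic thresholds]\label{t:main}
Let $\Pi$ have K\"ahler angle $\theta$ and let $K\ge0$.
\begin{enumerate}
\item[(i)] For $\varepsilon<\tan(\theta/2)$, there is no curve in
$S_{\varepsilon,K}(\Pi)$.
\item[(ii)] For $\tan(\theta/2)\le\varepsilon<\cot(\theta/2)$, the cone
$C_\varepsilon(\Pi)$ contains a complex line.  If $F:\Sigma\to S_{\varepsilon,K}(\Pi)$
is any curve, then $F(\Sigma)$ is the zero set of a polynomial, $A_F(R)\le CR^2$ for
some $C$ and all $R>0$, and $\Sigma$ is parabolic.
\item[(iii)] Suppose that $\varepsilon>\cot(\theta/2)$, or that
$\varepsilon=\cot(\theta/2)$ and $\theta<\pi/2$.  Given a nondecreasing
$\Phi:[1,\infty)\to(0,\infty)$, there is a complete proper holomorphic immersion
$F:\D\to C_\varepsilon(\Pi)$ with $A_F(R)\ge\Phi(R)$ for all $R\ge1$.
\end{enumerate}
\end{theorem}

This is Theorem~0.1 of \cite{CM2}, with two additions to (iii).  The aperture
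$\varepsilon=\cot(\theta/2)$ is not covered there, and the bound $A_F\ge\Phi$ is
proved there along a sequence of radii \cite[Theorem~4.1]{CM2}.
Remark~\ref{r:lagrangian} treats the one remaining pair
$(\theta,\varepsilon)=(\pi/2,1)$.  We do not consider the local, higher-dimensional
or varifold theorems of \cite{CM2}.

\subsection{Disks from spirals}
The hard part of the theorem is (iii).  In \cite{CM2} it rests on a construction of
Forstneri\v c and Globevnik \cite{FG}, who lift the boundary of a disk infinitely
often by attaching disks in Levi hypersurfaces and solving approximate
Riemann--Hilbert problems.  Area is added by a perturbation at each stage of that
induction, and a linear map then carries the result from a Lagrangian plane to a
general one.

We use none of this.  In suitable coordinates the cones in (iii) contain a region
$\Real(zw)+\delta|z|^2>0$.  If $a$ and $b$ are holomorphic functions on $\D$, then
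the map
\[
 (z,w)=\bigl(e^{(b-a)/2},\ \delta\,a\,e^{(a-b)/2}\bigr)
 \qquad\text{has}\qquad
 \Real(zw)+\delta|z|^2>\delta\max\{\Real a,\Real b\}.
\]
So it is enough to make this maximum positive and proper.  We cover the outer part
of $\D$ by two spiral ribbons, and take $a$ and $b$ to be approximate branches of
$-i\log\zeta$, one on each ribbon.  Their real parts measure the winding and thus
tend to infinity.  Along a common edge of the ribbons the map is under control, and
this edge may approach $\partial\D$ as fast as we please.  Large area then follows
from the Cauchy--Schwarz inequality.

Parts (i) and (ii) come from the minimum principle and Liouville's theorem.  They do
not need the tilt-excess bounds, the doubling estimate, or Stoll's algebraicity
theorem, which are used in \cite{CM2}.

\subsection{Earlier work}
Several ingredients are taken from \cite{CM2}: the two complex lines that serve as
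our coordinate axes, the use of the minimum principle in (i), the properness of one
coordinate and the test for parabolicity in (ii), and the removal of branch points
by a small linear term.  The symmetric function argument in (ii) is classical; see
Rudin \cite{Rud}.

The existence of two harmonic functions on $\D$ whose maximum tends to infinity is
Theorem~1.4 of \cite{FG}, proved there by boundary lifting.  That paper also reports
a different proof by Rosay, communicated privately, which we have not seen.  For
related constructions by successive approximation, see \cite{AG,AL,CI}.  Pole
pushing is due to Runge \cite{Run}.  Holomorphic functions controlled on spirals go
back at least to Valiron \cite{V}, and pole pushing is used to construct such
functions in \cite{BS}.  The length--area method is also classical, and it gives
area lower bounds for minimal surfaces in \cite{CMM}.  What we add is the
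substitution above, and the use of one pair of spirals to get both properness and
area growth.

\subsection{Organization}
Section~\ref{s:lower} sets up coordinates and proves (i).  Section~\ref{s:disks}
constructs the disks, and Section~\ref{s:rapid} estimates their area to prove (iii).
Section~\ref{s:algebraic} proves (ii).

\section{The lower threshold}\label{s:lower}

In this section we write down the cone explicitly and deduce nonexistence.
Throughout the paper, $c=\cos(\theta/2)$ and $s=\sin(\theta/2)$, so that
$0\le s\le c$.

\begin{lemma}\label{l:coords}
There are unitary coordinates $x=(z,w)$ on $\C^2$ in which
\begin{equation}\label{e:proj}
 |Px|=|cz+s\bar w|,\qquad |P^\perp x|=|sz-c\bar w| .
\end{equation}
Consequently,
\begin{equation}\label{e:cone}
 \varepsilon^2|Px|^2-|P^\perp x|^2
 =(\varepsilon^2c^2-s^2)\,|z|^2+(\varepsilon^2s^2-c^2)\,|w|^2
 +(1+\varepsilon^2)\sin\theta\,\Real(zw).
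\end{equation}
\end{lemma}

\begin{proof}
Choose the sign of $e_2$ so that $\langle Je_1,e_2\rangle=\cos\theta$.  The vectors
$u=e_1-Je_2$ and $v=e_1+Je_2$ satisfy $|u|=2c$, $|v|=2s$ and
$\langle u,v\rangle=\langle u,Jv\rangle=0$.  Hence there are unitary coordinates with
$u=(2c,0)$ and $v=(0,2s)$.  Then $e_1=(c,s)$ and $e_2=(ic,-is)$, so
$\langle x,e_1\rangle+i\langle x,e_2\rangle=cz+s\bar w$.  This gives $|Px|$, and
$|P^\perp x|$ follows from $|cz+s\bar w|^2+|sz-c\bar w|^2=|x|^2$.  Expanding the
squares gives \eqref{e:cone}.
\end{proof}

From now on we use these coordinates and write $F=(f,g)$.

\begin{proof}[Proof of (i) in Theorem~\ref{t:main}]
Choose $\varepsilon'$ with $\varepsilon<\varepsilon'<\tan(\theta/2)$.  At aperture
$\varepsilon'$ the first two coefficients in \eqref{e:cone} are negative, so
$\Real(zw)\ge\eta|x|^2$ on $C_{\varepsilon'}(\Pi)$ for some $\eta>0$.  The set
$S_{\varepsilon,K}(\Pi)\setminus C_{\varepsilon'}(\Pi)$ is bounded, since
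$(\varepsilon'-\varepsilon)|Px|\le K$ there.  Thus, on a curve in
$S_{\varepsilon,K}(\Pi)$, the harmonic function $\Real(fg)$ would tend to $+\infty$
at infinity.  It would be nonconstant and attain a minimum, which is impossible.
\end{proof}

\section{Holomorphic disks in wide cones}\label{s:disks}

The goal of this section is to construct a disk in the cone whose size is controlled
along a given spiral.

\subsection{Pushing a pole}
The only approximation result that we need is the following.

\begin{lemma}\label{l:pole}
Let $E$ be a relatively closed subset of $\D$, and let
$\gamma:[0,\infty)\to\D\setminus E$ be a simple path with $\gamma(0)=0$ and
$|\gamma(t)|\to1$.  Then there is a holomorphic function $\psi$ on $\D$ with
$|\psi(\zeta)-1/\zeta|\le1/2$ on $E$.
\end{lemma}

\begin{proof}
Each arc $\gamma([n,n+1])$ has positive distance from $E$.  Subdividing these arcs
finely gives points $p_0=0,p_1,p_2,\dots$ with $|p_j|\to1$ such that the disks
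\[
 \Delta_j=\{\zeta:|\zeta-p_j|\le2\,|p_j-p_{j-1}|\},\qquad j\ge1,
\]
miss $E$ and have radii tending to zero.  Put $\psi_0=1/\zeta$.  If $\psi_{j-1}$ is a
polynomial in $1/(\zeta-p_{j-1})$, then its expansion in powers of $1/(\zeta-p_j)$
converges uniformly outside $\Delta_j$.  Let $\psi_j$ be a partial sum with
$|\psi_j-\psi_{j-1}|\le2^{-j-1}$ outside $\Delta_j$.  A compact subset of $\D$ meets
only finitely many $\Delta_j$, so the $\psi_j$ converge locally uniformly to a
holomorphic function $\psi$ on $\D$.  On $E$ the errors add up to at most $1/2$.
\end{proof}

\subsection{Two spiral ribbons}
Let $r:[0,\infty)\to[1/2,1)$ be continuous, piecewise linear and strictly increasing,
with $r(t)\to1$.  It will be chosen in Section~\ref{s:rapid}.  Define (see
Figure~\ref{f:spiral})
\[
 E=\{r(t)\,e^{i(t+\tau)}:t\ge0,\ |\tau|\le\pi/2\},\qquad
 \sigma(t)=i\,r(t)\,e^{it}.
\]
The ribbon $E$ is closed in $\D$ and contains one half of each circle
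$|\zeta|=r(t)$.  The ribbon $-E$ contains the other half, and $\sigma(t)$ lies in
both.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.4]
 \fill[black!18]
   plot[domain=0:1080,samples=300,variable=\t] ({\t+90}:{1-0.5*exp(-\t/500)})
   arc[start angle=90,end angle=-90,radius=0.9423]
   -- plot[domain=1080:0,samples=300,variable=\t] ({\t-90}:{1-0.5*exp(-\t/500)})
   arc[start angle=-90,end angle=90,radius=0.5] -- cycle;
 \draw[thick]
   plot[domain=0:1080,samples=300,variable=\t] ({\t+90}:{1-0.5*exp(-\t/500)});
 \draw[densely dashed] (0,0) --
   plot[domain=0:1080,samples=300,variable=\t] ({\t+180}:{1-0.5*exp(-\t/500)});
 \draw (0,0) circle (1);
 \fill (0,0) circle (0.015) node[right] {$0$};
\end{tikzpicture}
\caption{The first turns of the ribbon $E$ (shaded) and of its edge $\sigma$ (solid).
The pole of $1/\zeta$ leaves the disk along the dashed path $\gamma$.}
\label{f:spiral}
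\end{figure}

\begin{lemma}\label{l:pair}
There are holomorphic functions $a,b$ on $\D$ and a constant $C$ such that:
\begin{enumerate}
\item $a'$ and $b'$ have no common zero.
\item $\max\{\Real a,\Real b\}$ is positive on $\D$ and tends to $\infty$ as
$|\zeta|\to1$.
\item At the point $\sigma(t)$ we have $|a-b|\le t+C$ and $|a|\le2t+C$, for all
$t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be the segment from $0$ to $-r(0)$ followed by the spiral
$-r(t)e^{it}$.  It misses $E$, so Lemma~\ref{l:pole} gives $\psi$.  Let $h$ be the
primitive of $-i\psi$ on $\D$ with $h(r(0))=0$.

Join $r(0)$ to a point $\zeta=r(t)e^{i(t+\tau)}$ of $E$ by following the central
spiral $r(u)e^{iu}$ for $0\le u\le t$, and then turning through the angle $\tau$
along the circle.  This path stays in $E$ and has length at most
$t+\frac12+\frac\pi2\le t+3$.  The integral of $-i\,d\zeta/\zeta$ over it is
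$t+\tau-i\log(r(t)/r(0))$, which differs from $t$ by at most
$\frac\pi2+\log2\le\frac52$.  Since $|\psi-1/\zeta|\le1/2$ on the path,
\begin{equation}\label{e:h}
 |h(\zeta)-t|\le\frac t2+4\qquad\text{for $\zeta\in E$ with $|\zeta|=r(t)$.}
\end{equation}
In particular, $h$ is not constant.  Set
\[
 a(\zeta)=h(\zeta)+\lambda\zeta+m,\qquad b(\zeta)=h(-\zeta)+m ,
\]
with $|\lambda|<1$ and $m>0$.  The zeros of $b'$ form a countable set, so we can
choose $\lambda$ such that $a'=h'+\lambda$ vanishes at none of them.  This gives (1).

By \eqref{e:h}, on the circle $|\zeta|=r(t)$ we have
\[
 |a-m-t|\le\frac t2+5\quad\text{on }E,\qquad
 |b-m-t|\le\frac t2+5\quad\text{on }-E .
\]
Both bounds hold at $\sigma(t)$, which gives (3).  At least one holds at each point
of the circle, so $\max\{\Real a,\Real b\}\ge m+t/2-5$ there.  The remaining disk
$|\zeta|\le r(0)$ is compact, so (2) holds once $m$ is large.
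\end{proof}

\subsection{The disk}
We now turn the pair $a,b$ into a curve in the cone.

\begin{proposition}\label{p:disk}
Let $\theta$ and $\varepsilon$ be as in Theorem~\ref{t:main}\textup{(iii)}.  For
every choice of the function $r$ there is a complete proper holomorphic immersion
$F:\D\to C_\varepsilon(\Pi)$ with
\begin{equation}\label{e:edge}
 |F(\sigma(t))|\le\tfrac12\,e^{t-2\pi}\qquad\text{for all }t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
The hypotheses give $\theta>0$, $\varepsilon s\ge c$ and $\varepsilon c>s$.  By
\eqref{e:cone}, the cone $C_\varepsilon(\Pi)$ therefore contains the region
\[
 \Real(zw)+\delta|z|^2>0,\qquad\text{where }
 \delta=\frac{\varepsilon^2c^2-s^2}{(1+\varepsilon^2)\sin\theta}>0 .
\]
Take $a,b$ from Lemma~\ref{l:pair} and define $F=(f,g)$ by
\begin{equation}\label{e:F}
 f=e^{(b-a)/2},\qquad g=\delta\,a\,e^{(a-b)/2}.
\end{equation}
Since $e^y>\max\{0,y\}$ for real $y$,
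\[
 \Real(fg)+\delta|f|^2=\delta\bigl(\Real a+e^{\Real(b-a)}\bigr)
 >\delta\max\{\Real a,\Real b\}.
\]
By (2) in Lemma~\ref{l:pair}, the left side is positive and tends to $\infty$ at
$\partial\D$.  Hence $F$ lies in the cone and is proper.  At a zero of $F'$ we would
have $\delta a'=(fg)'=0$ and $b'-a'=2f'/f=0$, which (1) excludes.  So $F$ is an
immersion.  It is complete because, by properness, a divergent path has unbounded
image.

Finally, (3) gives
$|F(\sigma(t))|\le e^{(t+C)/2}\bigl(1+\delta(2t+C)\bigr)\le C'e^t$.  Multiplying $F$
by any sufficiently small positive constant gives \eqref{e:edge} and keeps the other
properties, since the cone is invariant under dilations.
\end{proof}

\section{Rapid area growth}\label{s:rapid}

A proper disk that is still small close to $\partial\D$ has only a thin annulus in
which to become large.  The next lemma shows that this costs area.

\begin{lemma}\label{l:area}
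Let $F:\D\to\C^2$ be proper and holomorphic, $R>0$, and $1/2\le r_0<1$.  Suppose that
every radius of $\D$ contains a point $\zeta$ with $|\zeta|\ge r_0$ and
$|F(\zeta)|\le R/2$.  Then
\[
 A_F(R)\ge\frac{\pi R^2}{4\,(1-r_0)} .
\]
\end{lemma}

\begin{proof}
Let $I_\phi=\{\rho\in[r_0,1):|F(\rho e^{i\phi})|<R\}$.  By properness, $|F|$ climbs
from $R/2$ to $R$ on each radius inside the annulus $r_0\le|\zeta|<1$.  Hence
\[
 \frac{R^2}{4}\le\Bigl(\int_{I_\phi}|F'|\,d\rho\Bigr)^2
 \le(1-r_0)\int_{I_\phi}|F'|^2\,d\rho .
\]
The area element is $|F'|^2\rho\,d\rho\,d\phi$, and $\rho\ge1/2$ on $I_\phi$.
Integrating in $\phi$ gives the claim.
\end{proof}

\begin{proof}[Proof of (iii) in Theorem~\ref{t:main}]
Let $r$ be linear between consecutive integers, with
\[
 1-r(n)=\frac{2^{-n-1}}{1+\Phi(e^{n+1})},\qquad n=0,1,2,\dots .
\]
Then $r\ge1/2$, $r$ increases strictly to $1$, and $1-r(t)\le1/(2\,\Phi(e^t))$ for
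all $t\ge0$.  Let $F$ be given by Proposition~\ref{p:disk}.  Fix $R\ge1$ and put
$T=\log R$.  The arc $\sigma([T,T+2\pi])$ meets every radius of $\D$ and lies in
$|\zeta|\ge r(T)$.  On this arc $|F|\le R/2$ by \eqref{e:edge}.
Lemma~\ref{l:area} gives
\[
 A_F(R)\ge\frac{\pi R^2}{4\,(1-r(T))}\ge\frac\pi2\,R^2\,\Phi(R)\ge\Phi(R).\qedhere
\]
\end{proof}

\begin{remark}[The Lagrangian endpoint]\label{r:lagrangian}
When $\theta=\pi/2$, the cone $C_1(\Pi)$ contains no proper holomorphic disk
\cite[Theorem~1.2]{FG}, so this case must be left out of (iii).  However, (iii) does
hold in $S_{1,K}(\Pi)$ for every $K>0$.  Take $\delta=1$ in \eqref{e:F}.  Since
$\max\{\Real a,\Real b\}>0$, we have $\Real(fg)=\Real a>-2\log^+|f|\ge-2|F|$.  By
\eqref{e:cone}, $|P^\perp F|^2-|PF|^2\le4|F|$, and hence $|P^\perp F|\le|PF|+4$.  A
small dilation of $F$ lies in $S_{1,K}(\Pi)$ and satisfies \eqref{e:edge}.  The rest
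of the proof is unchanged.
\end{remark}

\section{Algebraic curves below the upper threshold}\label{s:algebraic}

It remains to treat the middle range.  We use the standard fact that a nonconstant
proper holomorphic map between connected Riemann surfaces takes every value the same
finite number of times, counted with multiplicity \cite[Theorem~4.24]{Fo}.

\begin{proof}[Proof of (ii) in Theorem~\ref{t:main}]
By \eqref{e:proj}, the line $w=0$ lies in $C_\varepsilon(\Pi)$ when
$\varepsilon\ge s/c$.  Now let $F=(f,g)$ be a curve in $S_{\varepsilon,K}(\Pi)$.  The
triangle inequality in \eqref{e:proj} gives
\[
 c|g|-s|f|\le\varepsilon\,(c|f|+s|g|)+K .
\]
Since $\varepsilon s<c$, it follows that $|g|\le C(1+|f|)$.  Thus $f:\Sigma\to\C$ is
proper, of some finite degree $d\ge1$.

\smallskip\noindent
\emph{Algebraicity.}  Listing the points of each fiber with multiplicity, put
\[
 Q(z,w)=\prod_{p\in f^{-1}(z)}\bigl(w-g(p)\bigr)=w^d+q_1(z)\,w^{d-1}+\dots+q_d(z).
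\]
The $q_j$ are continuous, and holomorphic away from the discrete set of critical
values of $f$, so they are entire.  The bound on $g$ gives $|q_j|\le C_j(1+|z|)^j$.
By Liouville's theorem, $q_j$ is a polynomial of degree at most $j$.  So $Q$ is a
polynomial of degree $d$, and its zero set is $F(\Sigma)$.

\smallskip\noindent
\emph{Area.}  The area form of $F$ is the sum of the pullbacks of the area form of
$\C$ under $f$ and under $g$.  On $\{|F|<R\}$ the first contributes at most
$d\pi R^2$.  If $g$ is constant, the second is zero.  Otherwise each fiber
$g^{-1}(w_0)$ is countable, so $Q(\cdot,w_0)$ does not vanish identically and has at
most $d$ roots.  Then $g^{-1}(w_0)$ has at most $d^2$ points.  In either case,
$A_F(R)\le(d+d^2)\,\pi R^2$.

\smallskip\noindent
\emph{Parabolicity.}  Let $u$ be positive and superharmonic on $\Sigma$, and let
$u_0$ be its minimum on the compact set $\{|f|\le1\}$.  For $\eta>0$, the function
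$u+\eta\log|f|$ is superharmonic on $\{|f|>1\}$, is at least $u_0$ on the boundary,
and tends to $\infty$ at infinity.  By the minimum principle it is at least $u_0$ on
$\{|f|>1\}$.  Letting $\eta\to0$ shows that $u\ge u_0$ on $\Sigma$.  So $u$ attains
its minimum and is constant.
\end{proof}

\end{document}
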